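\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{proof}{{\bf Proof. }}{\hfill$\square$ \vskip .5cm}

\begin{document}
\title{Dominos, a rotation, and the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kenyon's theorem that the height fluctuations of a random domino tiling of a Temperleyan region converge to the massless free field. The Laplace transform of the height is a ratio of Kasteleyn determinants. After a change of basis it becomes the determinant of a matrix so close to the identity that only two terms of its logarithm survive. The proof needs no Green's function asymptotics, conformal maps or higher moments.
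\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
{\small Nous donnons une preuve courte du th\'eor\`eme de Kenyon sur la convergence des fluctuations de hauteur des pavages par dominos vers le champ libre gaussien. Elle repose sur une conjugaison de la matrice de Kasteleyn.}
\medskip

\noindent keywords: domino tiling, Kasteleyn matrix, Gaussian free field.

\section{Introduction}
Colour the squares of $\eps\Z^2$ like a chessboard. A {\bf polyomino} is the region enclosed by a simple closed lattice path, and a {\bf domino} is a pair of squares with a common side. Each domino tiling of a polyomino $P_\eps$ has a {\bf height function} $h$, defined on the set $V_\eps$ of lattice points of $P_\eps$ \cite{Thu}. When we move along a lattice edge with a black square on our left, $h$ goes down by $3$ if a domino crosses the edge, and up by $1$ otherwise. We fix $h$ at one boundary point, which fixes it on the whole boundary.

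We choose the tiling uniformly at random and put $h_0=h-\E h$. The following theorem is due to Kenyon \cite{K2}. Its hypotheses are explained in section \ref{temper}.

\begin{thm}\label{main}
Let $U\subset\R^2$ be a Jordan domain with smooth boundary, and let $P_\eps$ be Temperleyan polyominos approximating $U$. Let $F$ be the massless free field on $U$. For every smooth function $\phi$, as $\eps\to0$,
$$\eps^2\sum_{v\in V_\eps}\phi(v)h_0(v)\ \longrightarrow\ \frac4{\sqrt\pi}\int_U\phi F\qquad\mbox{in distribution.}$$
\end{thm}

Here $\phi$ is smooth on $\overline U$ and is extended smoothly to the plane. The {\bf massless free field} is $F=\sum_n\zeta_n(-\lambda_n)^{-1/2}f_n$, where the $\zeta_n$ are independent standard Gaussians and the $f_n$ are orthonormal Dirichlet eigenfunctions of $\Delta$ on $U$, with eigenvalues $\lambda_n$. Let $\psi$ solve
$$\Delta\psi=\phi\ \mbox{ in }U,\qquad\psi=0\ \mbox{ on }\partial U.$$
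This function is smooth on $\overline U$ \cite[section 6.3]{Evans}, and we extend it smoothly too. Since $\int_U\phi f_n=\lambda_n\int_U\psi f_n$, the variable $\int_U\phi F$ is a centred Gaussian of variance
\begin{equation}\label{gffvar}
\sum_n\frac{(\int_U\phi f_n)^2}{-\lambda_n}=-\int_U\phi\psi=\int_U|\nabla\psi|^2.
\end{equation}

\noindent{\bf Remarks.}

\noindent{\bf 1.} The proof in \cite{K2} rests on \cite{K1}, where the scaling limit of the inverse Kasteleyn matrix is found from discrete Green's functions, both inside the domain and near its boundary. The limiting moments of $h_0$ are then evaluated with a determinant identity. Later treatments either control the same matrix by discrete complex analysis (see \cite{CLR} and the account in \cite{CD}), or pass through SLE and imaginary geometry \cite{BLR}. We need neither. Besides the smoothness of $\psi$, we quote only Kasteleyn's theorem, Temperley's bijection, Wilson's algorithm and the recurrence of $\Z^2$. Unlike \cite{K1}, we do not obtain the mean height or the pointwise correlations.

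\noindent{\bf 2.} Here is the idea. The Kasteleyn matrix $K$ is a discrete $\bar\partial$. Weighting the tilings by the exponential of the height changes $\bar\partial$ into $\bar\partial+it\,\bar\partial\psi$, and conjugation by the rotation $e^{it\psi}$ changes it back. A lattice version of this rotation leaves an error which is $O(\eps)$ relative to $K$. In dimension $O(\eps^{-2})$, such an error affects the determinant only to second order. This is why the limit is Gaussian.

\noindent{\bf 3.} The closest earlier work is Dub\'edat's \cite{Dub}. He obtains the characteristic functional of the height, in the plane and on the torus, from determinants of perturbed Cauchy--Riemann operators, using precise estimates of their inverses near the diagonal. We share his starting point, and the conjugation replaces those estimates. In the continuum, the conjugation is the chiral rotation which physicists use to solve the Schwinger model \cite{Fuj,RS}; see \cite{Pow} for a derivation of the height field theory in that spirit. The operator $J$ below is the chirality operator of staggered lattice fermions \cite{Gol}, and the integral in Lemma \ref{variance} is of the kind met in calculations of the lattice anomaly \cite{KS}.

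\noindent{\bf 4.} We use less about the approximation than \cite{K2} assumes. The direction of the boundary of $P_\eps$ and the position of its root play no role.
\medskip

The Dirichlet boundary condition enters through a law of large numbers.

\begin{prop}\label{bdry}
Let $L$ be the set of points of $V_\eps$ within $C\eps$ of $\partial U$, for a fixed $C$, and let $\theta_v$, $v\in L$, be uniformly bounded deterministic numbers. Then $\eps\sum_{v\in L}\theta_vh_0(v)\to0$ in $L^2$.
\end{prop}

We prove this in section \ref{bdryproof}.

\section{Background and preliminaries}
\subsection{Temperleyan polyominos and approximation}\label{temper}
We label the square $\eps x+[0,\eps]^2$ by $x\in\Z^2$ and write $z_x$ for its centre. A square is {\bf even} if both its coordinates are even, and {\bf odd} if both are odd. These are the black squares; the others are white.

Let $P'$ be a polyomino such that, at each convex or concave corner, the square containing the interior angle bisector is even. Remove from $P'$ an even square adjacent to its boundary, called the {\bf root}. A polyomino $P=P_\eps$ obtained in this way is {\bf Temperleyan}. Each side of $P'$ is lined on the inside by a row or column of even index. Thus, with $e_1,e_2$ the unit vectors,
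\begin{equation}\label{odd}
\mbox{if $x\in P'$ and $x_j$ is odd, then $x\pm e_j\in P'$.}
\end{equation}
In particular no odd square of $P'$ touches $\partial P'$.

Let $\Gamma$ be the graph whose vertices are the odd squares, with all those outside $P$ merged into one vertex $\partial$, and in which each white square of $P$ is an edge joining its two odd neighbours. Given a tiling, let each odd square of $P$ point along the white square of its domino. {\bf Temperley's bijection} \cite{Temp,KPW} says that this is a bijection from the tilings of $P$ to the spanning trees of $\Gamma$, directed towards $\partial$. So tilings exist.

A {\bf layer} is the set of points within $C\eps$ of $\partial U$, for some constant $C$. A statement holds {\bf in the bulk} if it holds in $P$ outside some layer. We say that $P_\eps$ {\bf approximates} $U$ if $P_\eps$ and $U$ coincide outside a layer. This is true of the polyominos in \cite{K2}, whose boundaries follow $\partial U$ at distance $O(\eps)$.

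There are $O(\eps^{-2})$ squares in $P$ and $O(\eps^{-1})$ in any layer. The function $h_0$ vanishes on $\partial P$ and changes by at most $4$ along an edge. Hence, for every tiling,
\begin{equation}\label{crude}
h_0=O(\eps^{-1})\mbox{ everywhere},\qquad h_0=O(1)\mbox{ in any layer}.
\end{equation}

\subsection{The Kasteleyn matrix}
For a function $f$ on $\Z^2$ and $j=1,2$, put
$$D_jf(x)=\frac{f(x+e_j)-f(x-e_j)}2,\qquad M_jf(x)=\frac{f(x+e_j)+f(x-e_j)}2.$$
These operators commute, and
\begin{equation}\label{rules}
M_j^2=1+D_j^2,\qquad D_j(ff')=(D_jf)\,M_jf'+(M_jf)\,D_jf'.
\end{equation}
Let $B$ and $W$ be the sets of black and white squares of $P$. Extending functions on $B$ by zero, we regard $D_1,D_2$ as $W\times B$ matrices. The {\bf Kasteleyn matrix} is $K=D_1+iD_2$.

The nonzero terms in the expansion of $\det K$ correspond to the tilings, and Kasteleyn's theorem says that they are all equal \cite{Kas}, \cite[section 3]{K3}. Therefore $K$ is invertible. Moreover, given a number $\alpha(w,b)$ for each domino, let $X$ be the sum of $\alpha$ over the dominos of the random tiling. Then for all complex $t$,
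\begin{equation}\label{kast}
\E e^{tX}=\frac{\det K_t}{\det K},\qquad\mbox{where }K_t(w,b)=K(w,b)\,e^{t\alpha(w,b)}.
\end{equation}

We write $\|\cdot\|$ for the $\ell^2$ norm and its operator norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{energy}
The matrices $Q_j=D_jK^{-1}$ have norm at most $1$. Each row of $K^{-1}$ has norm $O(\eps^{-1/2})$.
\end{lemma}

\begin{proof}
The entry $(D_1^*D_2)(b,b')$ vanishes unless $b'-b=(y_1,y_2)$ with $y_1,y_2=\pm1$. In that case one of $b,b'$ is odd, so by (\ref{odd}) the white square $b+y_1e_1$ lies in $P$, and the entry is $-y_1y_2/4$. Thus $D_1^*D_2$ is real and symmetric, which gives the identity (familiar from \cite{K1})
$$\|Kf\|^2=\|D_1f\|^2+\|D_2f\|^2.$$
The first claim follows.

Each $b\in B$ is joined to a black square outside $P$ by $O(\eps^{-1})$ steps $\pm2e_j$, each passing over a white square of $P$. Indeed, if $b$ is odd, go east. If $b$ is even, go east as far as the boundary of $P'$, and then follow the squares touching $\partial P'$ to the root. These squares are alternately even and white, and they lie in a layer. Erase any loops from the path. A step over $w$ changes $f$ by $\pm2D_jf(w)$, so Cauchy--Schwarz gives $|f(b)|\le O(\eps^{-1/2})\|Kf\|$ for all $f$. This is the second claim.
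\end{proof}

\subsection{Local limit}
On the whole lattice, the operator $f\mapsto\sum_yn_yf(\cdot+y)$ is the Fourier multiplier with symbol $\sum_yn_ye^{ik\cdot y}$, where $k\in(\R/2\pi\Z)^2$. The diagonal entries of a multiplier equal the average of its symbol over $k$, which we denote by $\langle\cdot\rangle$. Put $s_j=\sin k_j$ and $c_j=\cos k_j$. The symbols of $D_j$, $M_j$ and $K$ are $is_j$, $c_j$ and
$$\kappa=is_1-s_2.$$

\begin{lemma}\label{local}
Let $w_\eps$ be white squares whose centres tend to a point of $U$. Translate the lattice so that $w_\eps$ becomes a fixed white square, and extend $Q_j$ by zero to all the white squares of $\Z^2$. Then $Q_j$ converges strongly in $\ell^2$ to the multiplier $is_j/\kappa$.
\end{lemma}

\begin{proof}
Let $f$ be a finitely supported function on the black squares. The multiplier sends $Kf$ to $D_jf$, and so does $Q_j$ once $\eps$ is small. The functions $Kf$ are dense in $\ell^2$ of the white squares, because $\kappa\ne0$ almost everywhere. Since all the operators have norm at most $1$, the lemma follows.
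\end{proof}

\section{Proof of Theorem \protect\ref{main}}
We first express the height as a sum over dominos. Call a square {\bf deep} if its centre is in $U$ at distance more than $C_0\eps$ from $\partial U$. Here $C_0$ is a constant so large that every square within ten steps of a deep square lies in $P$. Let $\Psi(x)=\psi(z_x)$ if $x$ is deep, and $\Psi(x)=0$ otherwise. As $\psi$ vanishes on $\partial U$, we have $\Psi=O(\eps)$ in any layer. So the functions
$$a_1=-D_2\Psi,\qquad a_2=D_1\Psi,\qquad g=\tfrac12D_1D_2\Psi$$
are $O(\eps)$ everywhere. Define $X$ and $K_t$ as in (\ref{kast}), with
$$\alpha(w,w\pm e_1)=\pm a_1(w)-g(w),\qquad\alpha(w,w\pm e_2)=\pm a_2(w)+g(w).$$

\begin{lemma}\label{parts}
The difference $4(X-\E X)-\eps^2\sum_v\phi(v)h_0(v)$ tends to $0$ in $L^2$.
\end{lemma}

\begin{proof}
The centred indicator of the domino $wb$ is $\frac14(h_0(v)-h_0(v'))$, where $v$ and $v'$ are the lattice points to the left and right of the step from $w$ to $b$. Put $\alpha(b,w)=-\alpha(w,b)$, and let $\rho(v)$ be the sum of $\alpha$ over the four counterclockwise steps around $v$. Then
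$$4(X-\E X)=\sum_v\rho(v)h_0(v).$$
If the white squares at $v$ are $w$ and $w'=w+(1,\pm1)$, then
$$\rho(v)=(D_1\pm D_2)\Psi(w')-(D_1\pm D_2)\Psi(w)\mp2\bigl(g(w)+g(w')\bigr).$$
In the bulk, expand $\psi$ about $v$. The expression is invariant under the point reflection in $v$, so the terms of odd order cancel, and
$$\rho=\eps^2\bigl((\partial_1\pm\partial_2)^2\psi\mp2\partial_1\partial_2\psi\bigr)+O(\eps^4)=\eps^2\phi+O(\eps^4).$$
By (\ref{crude}), the bulk contributes $O(\eps)$ to $\sum_v(\rho-\eps^2\phi)h_0$. In the remaining layer $\rho-\eps^2\phi=O(\eps)$, and Proposition \ref{bdry} applies.
\end{proof}

In view of (\ref{gffvar}) and L\'evy's continuity theorem, it now suffices to show that for each fixed complex $t$,
\begin{equation}\label{goal}
\E e^{t(X-\E X)}\ \longrightarrow\ \exp\Bigl(\frac{t^2}{2\pi}\int_U|\nabla\psi|^2\Bigr).
\end{equation}

Let $J=M_1M_2$ be the average over the four diagonal neighbours, and define
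$$Sf=i\Psi\cdot Jf,\qquad H_t=e^{tS}K_te^{-tS}.$$
The operator $S$ acts on functions on $W$ and on functions on $B$. In both cases its diagonal is zero, so $\det e^{tS}=1$ and
\begin{equation}\label{same}
\det H_t=\det K_t.
\end{equation}
We shall see that $H_t$ is much closer to $K$ than $K_t$ is.

Say that a matrix $N$ with rows indexed by $W$ has {\bf order} $m$ if its entries $N(w,w+y)$ are $O(\eps^m)$, vanish for $y$ outside a fixed finite set, and have the form
$$N(w,w+y)=\eps^mn_y(z_w,\eps)\qquad\mbox{in the bulk,}$$
with each $n_y$ smooth on $\R^2\times[0,1]$. Such a matrix has norm $O(\eps^m)$. Its {\bf symbol} is $\sigma_N(z,k)=\sum_yn_y(z,0)e^{ik\cdot y}$, for $z\in U$. For example, $\partial_t^mK_t$ has order $m$, uniformly for bounded $t$.

\begin{lemma}\label{comm}
If $N$ has order $m$, then $[S,N]=SN-NS$ has order $m+1$ and symbol
$$\psi\,\nabla_k(c_1c_2)\cdot\nabla_z\sigma_N-c_1c_2\,\nabla\psi\cdot\nabla_k\sigma_N.$$
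\end{lemma}

\begin{proof}
In any layer the entries of $S$ are $O(\eps)$. In the bulk, each $y$ and each diagonal step $y'$ contribute
$$\tfrac i4\,\eps^m\bigl(\psi(z)\,n_y(z+\eps y',\eps)-n_y(z,\eps)\,\psi(z+\eps y)\bigr),\qquad z=z_w,$$
to the entry $(w,w+y+y')$. The bracket is $\eps$ times a smooth function, whose value at $\eps=0$ is $\psi\,y'\cdot\nabla_zn_y-n_y\,y\cdot\nabla\psi$. Multiply by $\frac i4e^{ik\cdot(y+y')}$ and sum.
\end{proof}

We have $\partial_t^mH_t=e^{tS}E_m(t)e^{-tS}$, where $E_m(t)=(\partial_t+[S,\cdot\,])^mK_t$ has order $m$ by the lemma. At $t=0$, writing $A=\partial_tK_t|_{t=0}$,
$$E_1=A+[S,K],\qquad E_2=\partial_t^2K_t|_{t=0}+[S,A+E_1].$$
Call a matrix {\bf negligible} if the absolute values of its entries sum to $O(\eps)$.

\begin{lemma}\label{factor}
There are $W\times W$ matrices $G_j$ of order $1$ and $G_j'$ of order $2$ such that $E_1=G_1D_1+G_2D_2$ and $E_2-G_1'D_1-G_2'D_2$ is negligible.
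\end{lemma}

\begin{proof}
Since $\Psi$ is supported on deep squares, we may compute $E_1$ as in the whole plane. From the definition of $\alpha$ and the product rule in (\ref{rules}),
\begin{align*}
A&=a_1M_1+ia_2M_2-gD_1+igD_2,\\
[S,K]&=-a_1M_2J-ia_2M_1J+i(\Psi-M_1\Psi)JD_1-(\Psi-M_2\Psi)JD_2.
\end{align*}
Now $M_2J-M_1=M_1D_2^2$ and $M_1J-M_2=M_2D_1^2$. So $E_1=G_1D_1+G_2D_2$, with
\begin{align*}
G_1&=-ia_2M_2D_1+i(\Psi-M_1\Psi)J-g,\\
G_2&=-a_1M_1D_2-(\Psi-M_2\Psi)J+ig.
\end{align*}
These have order $1$. In the bulk $g$ and $\Psi-M_j\Psi$ are $O(\eps^2)$, so they do not contribute to the symbols. With $\nabla\psi=(p,q)$, the symbols $\sigma_A,\sigma_1,\sigma_2$ of $A,E_1,E_2$ are therefore
\begin{align}
\sigma_A&=-qc_1+ipc_2,\qquad\sigma_1=-qc_1s_2^2+ipc_2s_1^2,\label{sym1}\\
\sigma_2&=iq^2s_1-p^2s_2+\psi\,\nabla_k(c_1c_2)\cdot\nabla_z(\sigma_A+\sigma_1)-c_1c_2\,\nabla\psi\cdot\nabla_k(\sigma_A+\sigma_1),\label{sym2}
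\end{align}
the last by Lemma \ref{comm}.

As $s_j^2=1-c_j^2$, the function $\sigma_A+\sigma_1$ is an odd polynomial in $(c_1,c_2)$. Each $k$-derivative in (\ref{sym2}) produces a factor $s_1$ or $s_2$. Hence $\sigma_2=is_1\gamma_1+is_2\gamma_2$, where the $\gamma_j$ are even polynomials in $(c_1,c_2)$ with coefficients smooth in $z$. Write $\gamma_j=\sum_y\gamma_{j,y}(z)e^{ik\cdot y}$. Put $G_j'(w,w+y)=\eps^2\gamma_{j,y}(z_w)$ for deep $w$, and let the other rows be zero. Then $E_2-G_1'D_1-G_2'D_2$ has order $2$ and symbol $0$. Its entries are $O(\eps^3)$ in the bulk and $O(\eps^2)$ in a layer, so it is negligible.
\end{proof}

The matrix $E_3(t)$ is negligible, since it has order $3$. So is $e^{tS}E_3(t)e^{-tS}$, since the absolute row and column sums of $S$ are bounded. Both statements are uniform for bounded $t$. Taylor's formula and Lemma \ref{factor} now give
$$H_tK^{-1}=1+T,\qquad T=tT_1+\frac{t^2}2T_2+RK^{-1},$$
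where $R$ is negligible and
$$T_1=G_1Q_1+G_2Q_2,\qquad T_2=G_1'Q_1+G_2'Q_2.$$
By Lemma \ref{energy}, $\|T_1\|=O(\eps)$ and $\|T_2\|=O(\eps^2)$. Also $RK^{-1}$ is the sum, over $w$ and $b$, of $R(w,b)$ times the matrix whose only nonzero row is the $b$th row of $K^{-1}$, placed in row $w$. So by the same lemma its trace norm is $O(\eps^{1/2})$. The dimension is $O(\eps^{-2})$, and therefore
$$\|T\|=O(\eps^{1/2}),\qquad\|T_1\|_2=O(1),\qquad\|T-tT_1\|_2=O(\eps^{1/2}).$$
Since $|\tr T^m|\le\|T\|^{m-2}\|T\|_2^2$ for $m\ge3$, the series for the logarithm gives
\begin{align*}
\log\det(1+T)&=\tr T-\tfrac12\tr T^2+O(\eps^{1/2})\\
&=t\tr T_1+\frac{t^2}2\tr(T_2-T_1^2)+O(\eps^{1/2}).
\end{align*}
By (\ref{kast}) and (\ref{same}), $\E e^{tX}=\det(H_tK^{-1})=\det(1+T)$. Differentiating at $t=0$ shows that $\E X=\tr(E_1K^{-1})=\tr T_1$. Thus (\ref{goal}) follows from one last calculation.

\begin{lemma}\label{variance}
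As $\eps\to0$, $\tr(T_2-T_1^2)\to\frac1\pi\int_U|\nabla\psi|^2$.
\end{lemma}

\begin{proof}
Let $w_\eps$ be white squares whose centres tend to $z\in U$, and translate as in Lemma \ref{local}. The uniformly bounded operators $\eps^{-1}G_j$ and $\eps^{-2}G_j'$ converge strongly to the multipliers given by their symbols at $z$. By that lemma, $\eps^{-1}T_1$ and $\eps^{-2}T_2$ converge strongly to the multipliers $\sigma_1/\kappa$ and $\sigma_2/\kappa$. So the diagonal entries of $\eps^{-2}(T_2-T_1^2)$, which are uniformly bounded, converge at $w_\eps$ to $\langle\sigma_2/\kappa-\sigma_1^2/\kappa^2\rangle$. There is one white square per area $2\eps^2$, and dominated convergence gives
\begin{equation}\label{integral}
\tr(T_2-T_1^2)\ \longrightarrow\ \frac12\int_U\Bigl\langle\frac{\sigma_2}\kappa-\frac{\sigma_1^2}{\kappa^2}\Bigr\rangle.
\end{equation}

Introduce the vector field
$$Y=i\sigma_A\,(-q,p)+c_1c_2(\sigma_A+\sigma_1)\,(p,q).$$
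Integrate the third term of (\ref{sym2}) by parts in $z$. There is no boundary term, because $\psi=0$ on $\partial U$, and we obtain $\int_U\sigma_2=-\int_U\dv_kY$ for each $k$. Next, $\nabla_k\kappa=(ic_1,-c_2)$, so (\ref{sym1}) gives
$$(-q,p)\cdot\nabla_k\kappa=i\sigma_A,\qquad c_1c_2\,(p,q)\cdot\nabla_k\kappa=\sigma_A-\sigma_1.$$
Hence $Y\cdot\nabla_k\kappa=-\sigma_1^2$. We may therefore replace the integrand in (\ref{integral}) by the bounded function
$$-\frac{\dv_kY}\kappa+\frac{Y\cdot\nabla_k\kappa}{\kappa^2}=-\dv_k\frac Y\kappa.$$
By the divergence theorem, its integral over $k$ is the limit of the total flux of $Y/\kappa$ out of small discs around the four zeros of $\kappa$. At a zero we have $s_1=s_2=0$ and $c_1^2=c_2^2=1$, so that
$$Y=(-qc_1+ipc_2)\,(c_1c_2p-iq,\ c_1c_2q+ip)=(p^2+q^2)\,\nabla_k\kappa.$$
On a circle of radius $r$ about that zero, the normal component of $Y/\kappa$ is thus $(p^2+q^2)/r+O(1)$. The total flux tends to $8\pi|\nabla\psi|^2$, and the average over $k$ is $\frac2\pi|\nabla\psi|^2$. Inserting this in (\ref{integral}) proves the lemma.
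\end{proof}

This establishes (\ref{goal}), and with it Theorem \ref{main}.

\section{Proof of Proposition \protect\ref{bdry}}\label{bdryproof}
Each $v\in L$ is a corner of exactly one odd square $x(v)$. If $x(v)\notin P$, then $v\in\partial P$ and $h_0(v)=0$, so we discard such points. Otherwise consider the branch from $x(v)$ to $\partial$ in the spanning tree of $\Gamma$. It describes a chain of dominos of the tiling leading from $v$ to $\partial P$, and $h(v)$ can be read off by walking along their sides. So $h_0(v)$ is a function of this branch. It has mean zero, and it is bounded by (\ref{crude}).

We decorrelate two branches with Wilson's algorithm \cite{Wil}, as is done for windings in \cite{BLR}. Run independent simple random walks on the odd squares from $x(v)$ and $x(v')$, each until it leaves $P$. Wilson's theorem says that the loop erasure of each walk has the law of the corresponding branch. It also gives a coupling with the uniform tree in which these two independent loop erasures are the two branches whenever the walks do not meet in $P$. Consequently
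$$|\E\,h_0(v)h_0(v')|\le O(1)\cdot\Pr(\mbox{the walks meet in }P).$$

There is an odd square outside $P$ within a bounded number of steps of $x(v)$. By recurrence, the probability that the walk from $x(v)$ lasts more than $m$ steps is at most some $\delta(m)$, independent of $v$ and $\eps$, which tends to $0$ as $m\to\infty$. If $|v-v'|>(4m+2)\eps$, the walks can meet only if one of them lasts more than $m$ steps. Since $|L|=O(\eps^{-1})$,
$$\E\Bigl|\eps\sum_{v\in L}\theta_vh_0(v)\Bigr|^2=O\bigl(\eps^2|L|^2\delta(m)+\eps^2|L|m^2\bigr)=O\bigl(\delta(m)+\eps m^2\bigr).$$
Letting $\eps\to0$ and then $m\to\infty$ proves the proposition.

\end{document}
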